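\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\vol}{vol}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Def}[Th]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\title{Polynomial affine spheres and\\ entropy rigidity for the r-map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove two rigidity theorems for the r-map associated with a homogeneous polynomial of arbitrary degree. First, we classify the complete hyperbolic affine spheres which are level sets of homogeneous polynomials. They all come from Euclidean Jordan algebras, so the r-map metric of a closed level set is Einstein only if it is symmetric. Second, we bound the volume entropy of the r-map metric from below in terms of dimension and degree, for a class of polynomials containing all hyperbolic ones. The bound is attained exactly by the polydiscs and the irreducible symmetric tube domains. As an application, the STU model and the four magic supergravities are characterized by minimal entropy among the r-map spaces of complete projective special real manifolds, their complete $\alpha'$-deformations, and the associated quaternionic K\"ahler manifolds.
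\end{abstract}

\tableofcontents

\section*{Introduction}

Dimensional reduction of supergravity with eight supercharges relates three kinds of Riemannian manifolds:
\[
\Hcal\ \overset{\bar r}{\longmapsto}\ \ov M\ \overset{\bar c}{\longmapsto}\ \ov N .
\]
The projective special real manifold $\Hcal\subset\bR^n$ lies in a level set of a cubic form $h$. The supergravity r-map \cite{dWVP} produces from it a projective special K\"ahler metric on the tube domain $\ov M=\bR^n+iU$ over the cone $U=\bR^{>0}\cdot\Hcal$. The supergravity c-map \cite{FS} then gives a quaternionic K\"ahler manifold $\ov N$. Both maps preserve completeness \cite{CHM}, and $\Hcal$ is complete precisely when it is closed in $\bR^n$ \cite{CNS}. Cort\'es, Dieterich and Mohaupt \cite{CDM} added a one-parameter deformation $\ov M_c$, which describes the perturbative $\alpha'$-correction and is complete for $c<0$ if $\Hcal$ is complete. Their K\"ahler metrics are defined for forms $h$ of any degree $k$.

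These constructions give large families of complete metrics. The few symmetric spaces among them come from Jordan algebras \cite{GST}, and are usually recognized by an algebraic identity or a parallel tensor. In this paper we show that, in every degree, they can be recognized from the Ricci curvature or from the growth of the volume.

The r-map metric is Einstein exactly when $\Hcal$ is an affine sphere centred at the origin. By the work of Cheng and Yau, every convex cone without lines carries a complete hyperbolic affine sphere \cite{CY}. Explicit ones are provided by homogeneous cones \cite{Sas}, and relative invariants of prehomogeneous vector spaces give many polynomial solutions of the equation in various signatures \cite{Fox}. The spheres of symmetric cones have been characterized by having parallel cubic form \cite{HLV,Hil}. Our first main result, Theorem \ref{thm:sphere}, says that \emph{a complete hyperbolic affine sphere which is a level set of a homogeneous polynomial is asymptotic to a symmetric cone}, and it lists all such polynomials. Nothing is assumed about symmetries, the degree or irreducibility. In contrast to \cite{EKP}, nothing is assumed about the Legendre transform either.

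Our second main result, Theorem \ref{thm:entropy}, concerns the volume entropy, that is, the exponential growth rate of the volume of balls. For a hyperbolic polynomial of degree $k\ge2$ in $n\ge k$ variables we prove
\[
\frac14\ent(\ov M)^2\ \ge\ \frac{n^2}{k}+\frac{k+1}{3k(k-1)}\,(n-k)^2 .
\]
\emph{Equality holds if and only if $h$ is a product of $n$ independent linear forms or the determinant of a simple Euclidean Jordan algebra.} The statement resembles the minimal entropy theorem of Besson, Courtois and Gallot \cite{BCG}. However, no compact quotient is involved, and the extremal spaces have higher rank. For a sharp upper bound on the entropy of convex domains see \cite{Tho}.

The geometric idea behind both results is to read off the metric from the boundary of $U$. Let $d_i$ be the degrees of the irreducible hypersurfaces which bound $U$ and let $r_i$ be the ranks of their Gauss maps. We show in Theorem \ref{thm:degree} that
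\[
\sum_i d_i(r_i+2)\ \ge\ 2n,
\]
with equality if and only if $U$ is symmetric. For polyhedral cones this says that there are at least $n$ facets, with equality for simplicial cones. For a single hypersurface with non-zero Hessian the inequality is due to Zak \cite{Zak} and rests on a divisibility property found by B.~Segre \cite{Seg}. We prove it by the same count of degrees. In the case of equality we show that the inverse of the Hessian metric is a quadratic polynomial. This recovers the quadratic representation of a Jordan algebra, in the spirit of \cite{McC}. To estimate the entropy we apply the inequality successively along a flag of faces of $U$. It produces a large set of points which can be reached by short curves.

In Theorem \ref{thm:sugra} we return to cubic forms and obtain sharp entropy bounds for the complete manifolds $\ov M_c$ and their c-map images. The extremal quaternionic K\"ahler manifolds are the symmetric spaces of $SO_0(4,4)$, $F_{4(4)}$, $E_{6(2)}$, $E_{7(-5)}$ and $E_{8(-24)}$. In physics, the volume growth of scalar manifolds has been related to the existence of dualities \cite{Del}, and it is discussed for five-dimensional supergravity in \cite{CKLW}. In this language, the STU model and the magic theories have the slowest growth among the reductions of complete five-dimensional theories with the same number of fields. We do not know whether these bounds hold for all complete projective special K\"ahler manifolds, since our proof uses the polynomial $h$.

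\section{Preliminaries}

An open convex cone $U\subset\bR^n$ is \emph{sharp} if $\ov U$ contains no line. Its dual $U^*$ is then the non-empty open cone of linear forms which are positive on $\ov U\setminus\{0\}$.

\begin{Def}
A \emph{polynomial cone} $(U,h)$ of dimension $n\geq 1$ and degree $k$ is a sharp open convex cone $U\subset\bR^n$ together with a homogeneous polynomial $h$ of degree $k$ such that $h>0$ on $U$ and $h=0$ on $\p U$. We put $g_h:=-\p^2\log h$. The cone is called \emph{log-concave} if $g_h$ is positive semidefinite on $U$, and \emph{Riemannian} if it is positive definite.
\end{Def}

\begin{rem}\label{rem:closed}
Let $\Hcal$ be a connected component of $\{h=1\}$ on whose tangent spaces $-\p^2h$ is positive definite. Then $(\bR^{>0}\cdot\Hcal,h)$ is a Riemannian polynomial cone. For $k=3$ these hypersurfaces are exactly the complete projective special real manifolds. See \cite{CNS} for both statements.
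\end{rem}

\begin{Def}
The \emph{r-map space} of a Riemannian polynomial cone is the domain $\ov M=\bR^n+iU$, with coordinates $y+ix$, endowed with the K\"ahler metric
\begin{equation}\label{eq:rmap}
\ov g=\frac14\sum_{i,j}(g_h)_{ij}(x)\,(dx^idx^j+dy^idy^j).
\end{equation}
The \emph{volume entropy} of a connected Riemannian manifold $M$ is
\[
\ent(M):=\liminf_{R\to\infty}\frac1R\log\vol B(o,R),
\]
where $B(o,R)$ is the ball of radius $R$ about any fixed point $o$.
\end{Def}

A sharp cone is \emph{symmetric} if its linear automorphisms act transitively and $U=U^*$ for some scalar product. We recall some standard facts \cite{FK}. A symmetric cone is a product of irreducible ones, and these are the positive cones of the simple Euclidean Jordan algebras. Such an algebra of rank $k$ and Peirce constant $a$ has dimension $n=k+ak(k-1)/2$. Its determinant $\Delta$ is irreducible of degree $k$, and $(U,\Delta)$ is a Riemannian polynomial cone with $\det g_\Delta=\mathrm{const}\cdot\Delta^{-2n/k}$. The projective dual of $\{\Delta=0\}$ is the variety of elements of rank one, of dimension $a(k-1)=2n/k-2$.

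The r-map space of $(U,\Delta)$ is Hermitian symmetric. In orthonormal coordinates on a maximal flat its positive roots are $2\xi_j$, with multiplicity $1$, and $\xi_j\pm \xi_i$, $i<j$, with multiplicity $a$. The entropy of a symmetric space of non-compact type is the length of the sum of the positive roots, counted with multiplicity. Hence $\frac14\ent(\ov M)^2$ equals
\begin{equation}\label{eq:sigma}
\sigma(n,k):=\sum_{j=1}^k\bigl(1+a(j-1)\bigr)^2=\frac{n^2}{k}+\frac{k+1}{3k(k-1)}(n-k)^2,
\end{equation}
with $\sigma(1,1)=1$. For products of such spaces $\ent^2$ is additive. The identity in \eqref{eq:sigma} holds for all $n\ge k\ge2$ if we define $a:=2(n-k)/(k(k-1))$.

\begin{Def}
A polynomial cone $(U,h)$ is \emph{Lorentzian} if for every tuple $c=(c_1,\dots,c_m)$ of vectors in $\ov U$ the polynomial
\[
h_c(\lambda_1,\dots,\lambda_m):=h(\lambda_1c_1+\dots+\lambda_mc_m)
\]
is Lorentzian in the sense of Br\"and\'en and Huh \cite{BH}.
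\end{Def}

We use only the following properties of Lorentzian polynomials \cite[Section 2]{BH}.
\begin{enumerate}
\item[(L1)] Their coefficients are non-negative, and they are log-concave on the positive orthant.
\item[(L2)] The class is closed under partial derivatives and under setting a variable to zero.
\item[(L3)] If the exponents $\alpha,\beta$ occur in a Lorentzian polynomial and $\alpha_i>\beta_i$, then there is an index $j$ with $\alpha_j<\beta_j$ such that $\alpha-e_i+e_j$ occurs.
\item[(L4)] Homogeneous stable polynomials with non-negative coefficients are Lorentzian.
\end{enumerate}

\begin{rem}\label{rem:cubic}
By (L1), Lorentzian cones are log-concave. If $h$ is hyperbolic with sharp hyperbolicity cone $U$, then $(U,h)$ is Riemannian, and it is Lorentzian by \cite{Ga} and (L4). \emph{Every cubic polynomial cone is of this kind.} Indeed, on a plane through a point of $U$ the cubic vanishes on the two independent boundary rays, so it splits into real linear factors.
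\end{rem}

\begin{Lem}\label{lem:gradient}
For every polynomial cone the image of $d\log h:U\to(\bR^n)^*$ contains $U^*$. Moreover, $\det g_h$ is not identically zero, and $g_h$ is positive semidefinite at some point.
\end{Lem}
\begin{proof}
For $\ell\in U^*$ the function $\ell-\log h$ tends to $+\infty$ at $\p U$ and at infinity. At a minimum we have $d\log h=\ell$ and $g_h\ge0$. Since $U^*$ is open, Sard's theorem shows that the Jacobian of $d\log h$ does not vanish identically.
\end{proof}

\section{The boundary of a polynomial cone}

\subsection{Poles of the Hessian metric}

Let $(U,h)$ be a polynomial cone and fix $e\in U$. Since $U$ is a connected component of $\{h\ne0\}$, its boundary is semialgebraic. By convexity it has dimension $n-1$ at every point.

\begin{Def}
An irreducible real factor $p$ of $h$, normalized to be positive on $U$, is a \emph{boundary factor} if $\{p=0\}\cap\p U$ has dimension $n-1$. Its \emph{rank} $r$ is the generic rank of the Gauss map $z\mapsto[dp_z]$ of $\{p=0\}$.
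\end{Def}

We denote the boundary factors by $p_1,\dots,p_l$, their degrees by $d_i$, their ranks by $r_i$ and their multiplicities in $h$ by $\kappa_i$. The $p_i$ depend only on $U$, and $\sum d_i\kappa_i\le k$. Their zero sets cover a dense closed subset of $\p U$, hence all of it. Thus $(U,p_1\cdots p_l)$ is again a polynomial cone.

Let $p$ be a boundary factor of rank $r$, and write $h=p^\kappa q$ with $q$ prime to $p$. We call $z\in\p U\cap\{p=0\}$ \emph{regular} if $dp_z\neq0$ and $q(z)\ne0$. Near a regular point, $\{h=0\}$ is a smooth hypersurface, and by convexity $U$ is exactly one of its two sides. In particular $\p U=\{p=0\}$ near $z$. The tangent hyperplane is the unique supporting hyperplane at $z$, so $dp_z(e)>0$. We can therefore define an analytic function $\lambda$ near $z$ by
\[
p(x-\lambda(x)e)=0,\qquad \lambda(z)=0.
\]
It satisfies $\lambda(x+te)=\lambda(x)+t$, and $U=\{\lambda>0\}$ locally. The form $\nu(z):=d\lambda_z$ is the supporting form at $z$ with $\nu(z)(e)=1$. We have $h=\lambda^\kappa\tilde h$ with $\tilde h$ analytic and positive, so that
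\begin{equation}\label{eq:local}
g_h=\frac{\kappa}{\lambda^2}\,d\lambda^2-\frac{\kappa}{\lambda}\,\p^2\lambda+B,\qquad B:=-\p^2\log\tilde h .
\end{equation}
Since $\p^2\lambda(e,\cdot)=0$, the rank of $\p^2\lambda$ at $z$ is the rank of the Gauss map at $z$. A regular point is \emph{general} if this rank equals $r$. General points exist and form an open subset of $\{p=0\}$. A polynomial vanishing on a non-empty open set of them is divisible by $p$. For general $z$ put
\[
L_z:=\ker d\lambda_z\cap\ker(\p^2\lambda)_z .
\]
This is the tangent space of the fibre of $\nu$, and it has dimension $n-1-r$.

\begin{Lem}\label{lem:poles}
The rational function $p^{r+2}\det g_h$ has no pole along $\{p=0\}$. Its value at a general point $z$ is non-zero if and only if $B|_{L_z}$ is non-degenerate. In that case $g_h^{-1}$ is bounded on $U$ near $z$.
\end{Lem}
\begin{proof}
Near $z$ the form $\p^2\lambda$ has constant rank $r$. Choose an analytic frame consisting of $e$, followed by $r$ vectors in $\ker d\lambda$, followed by a basis of $\ker d\lambda\cap\ker\p^2\lambda$. On the span of the $r$ middle vectors $-\p^2\lambda$ is given by an invertible matrix $S$. Let $D=\mathrm{diag}(\lambda,\sqrt\lambda\,\mathbf 1_r,\mathbf 1_{n-1-r})$. By \eqref{eq:local}, as $x\to z$ in $U$,
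\[
D\,g_h\,D\ \longrightarrow\ \mathrm{diag}\bigl(\kappa,\ \kappa S,\ B|_{L_z}\bigr).
\]
The claims follow from $(\det D)^2=\lambda^{r+2}$ and $g_h^{-1}=D(Dg_hD)^{-1}D$.
\end{proof}

\subsection{Faces}

\begin{Prop}\label{prop:face}
Let $(U,h)$ be log-concave, $n\ge2$, and let $z\neq 0$ be a general point of the boundary factor $p$. Let $F_z$ be the relative interior of the face $\ov U\cap\ker\nu(z)$.
\begin{enumerate}
\item[(1)] $F_z$ is an open cone in $L_z$ containing $z$. There is a polynomial $h_z$ of degree $k-\kappa$ on $L_z$ such that
\begin{equation}\label{eq:leading}
h(te+w)=t^\kappa h_z(w)+O(t^{\kappa+1}),\qquad w\in L_z .
\end{equation}
\item[(2)] $(F_z,h_z)$ is a log-concave polynomial cone, and it is Lorentzian if $(U,h)$ is. Every $w\in F_z$ is a regular point with $\nu(w)=\nu(z)$.
\item[(3)] $\det g_h$ has a pole of order exactly $r+2$ along $\{p=0\}$.
\end{enumerate}
\end{Prop}
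\begin{proof}
(1) By uniqueness of the supporting hyperplane, a point $w\in\p U$ near $z$ lies in $\ker\nu(z)$ if and only if $\nu(w)=\nu(z)$. So near $z$ the face coincides with the fibre of $\nu$, which is a submanifold with tangent space $L_z$. Since the face is a convex cone, it spans $L_z$ and contains $z$ in its relative interior. Thus $p$ vanishes on $L_z$, and \eqref{eq:leading} holds with $h_z=\bigl((\p_ep)^\kappa q\bigr)|_{L_z}$.

(2) On $\ov F_z$ the polynomial $h_z$ is the limit of the log-concave functions $t^{-\kappa}h(te+\cdot)$ as $t\downarrow 0$. So it is non-negative and log-concave. The set $\{h_z>0\}\cap\ov F_z$ is therefore convex. It is dense because $h_z(z)\ne0$, and hence it contains $F_z$.

Conversely, let $w\in\ov F_z$ with $h_z(w)\ne0$. The formula for $h_z$ shows that $w$ is regular, so $\nu(w)=\nu(z)$. Near $w$ we have $\p U=\{p=0\}\supset L_z$, whence $w\in F_z$. Thus $h_z$ vanishes on the relative boundary of $F_z$. The Lorentzian property follows from (L2), since $\kappa!\,h_z=(\p_e^\kappa h)|_{L_z}$.

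(3) By \eqref{eq:leading}, $\tilde h=h_z$ on $L_z$ near $z$. So $B|_{L_z}=g_{h_z}$ at all points of $F_z$ near $z$. These points are general and have the same face. By (2) and Lemma \ref{lem:gradient}, the rational function $\det g_{h_z}$ is non-zero at one of them. Now apply Lemma \ref{lem:poles}.
\end{proof}

\section{A characterization of symmetric cones}

\subsection{The degree inequality}

\begin{Prop}\label{prop:quadratic}
Let $(U,f)$ be a Riemannian polynomial cone. If the entries of $Q:=g_f^{-1}$ are polynomials, then $U$ is symmetric.
\end{Prop}
\begin{proof}
By homogeneity $Q$ is quadratic in $x$. Put $\varphi=-\log f$. Euler's identity gives $g_f(x)x=-d\varphi_x$, that is, $Q(x)\,d\varphi_x=-x$. Fix $e\in U$ and differentiate in the direction $e$. Since $Q\,\p^2\varphi=\mathbf 1$, we obtain
\[
(\p_eQ)(x)\,d\varphi_x=-2e .
\]
For a covector $b$ consider the \emph{linear} map $A_b:x\mapsto(\p_eQ)(x)\,b$. As $Q$ is symmetric, the last equation says that $d\varphi_x(A_bx)=-2b(e)$ is constant. Hence $f$ varies exponentially along the orbits of $\exp(tA_b)$ in $U$, and these orbits never reach $\p U$. Thus $A_b$ belongs to the Lie algebra $\mathfrak g$ of the identity component $G$ of the group of linear maps which preserve $U$ and multiply $f$ by a constant. Note that $G$ preserves $g_f$.

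Identify vectors and covectors by the scalar product $\langle\cdot,\cdot\rangle=g_f(e)$. Because $Q$ is quadratic, $(\p_eQ)(x)=(\p_xQ)(e)=-(\p_xg_f)(e)$. Therefore
\[
\langle A_bx,v\rangle=-(\p^3\varphi)_e(x,b,v),\qquad A_be=2b .
\]
So $A_b$ is self-adjoint and the orbit $G\cdot e$ is open. Since $e$ was arbitrary, $G$ acts transitively on $U$. Every element of $\mathfrak g$ is the sum of some $A_b$ and an element annihilating $e$, and the latter is skew-symmetric. It follows that $\mathfrak g$, and hence $G$, is stable under transposition.

The map $x\mapsto x^*:=(d\log f)_x$ satisfies $e^*=e$ and $(\gamma x)^*=(\gamma^t)^{-1}x^*$ for $\gamma\in G$. Its image is thus $G\cdot e=U$. By Lemma \ref{lem:gradient} the image contains $U^*$. On the other hand, for $x,v\in U$ the concave function $t\mapsto\log f(x+tv)$ tends to $+\infty$ as $t\to\infty$, so $x^*(v)>0$. The image is therefore an open subset of $\ov{U^*}$, and we conclude that $U=U^*$.
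\end{proof}

\begin{Th}\label{thm:degree}
The boundary factors of an $n$-dimensional polynomial cone satisfy
\begin{equation}\label{eq:degree}
\sum_{i=1}^ld_i(r_i+2)\ \ge\ 2n .
\end{equation}
Equality holds if and only if $U$ is symmetric.
\end{Th}
\begin{proof}
Consider the polynomial cone $(U,f)$ with $f=p_1\cdots p_l$. The entries of $g_f$ are homogeneous of degree $-2$ and have denominator $f^2$. By Lemmas \ref{lem:gradient} and \ref{lem:poles},
\[
P:=\det g_f\cdot\prod_ip_i^{\,r_i+2}
\]
is a non-zero polynomial. Its degree is $\sum d_i(r_i+2)-2n$, which proves \eqref{eq:degree}.

If equality holds, then $P$ is a non-zero constant. Thus $g_f$ is non-degenerate on $U$, and it is positive definite by Lemma \ref{lem:gradient}. By Cramer's rule the denominators of $g_f^{-1}$ are products of the $p_i$. By Lemma \ref{lem:poles}, $g_f^{-1}$ is bounded near all general points of each $p_i$, so no $p_i$ actually occurs in a reduced denominator. Proposition \ref{prop:quadratic} shows that $U$ is symmetric.

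Conversely, the boundary factors of a symmetric cone are the determinants of its irreducible factors. If these have dimensions $q_i$, then $d_i(r_i+2)=2q_i$, and the sum is $2n$.
\end{proof}

\subsection{Polynomial affine spheres}

Let $(U,h)$ be a Riemannian polynomial cone with $n\geq 2$. The hypersurface $\Hcal=U\cap\{h=1\}$ is an affine sphere centred at $0$ if and only if $\det g_h$ is constant on $\Hcal$, see \cite{Sas,Fox}. By homogeneity this means that
\begin{equation}\label{eq:MA}
\det g_h=\mathrm{const}\cdot h^{-2n/k}.
\end{equation}
The metric \eqref{eq:rmap} is Einstein if and only if $\log\det g_h+\mu\log h$ is an affine function for some constant $\mu$. By homogeneity this too is equivalent to \eqref{eq:MA}. A complete hyperbolic affine sphere is closed in $\bR^n$ \cite{CY}. By Remark \ref{rem:closed}, the next theorem therefore covers every such sphere which is centred at $0$ and lies in $\{h=1\}$ for a homogeneous polynomial $h$.

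\begin{Th}\label{thm:sphere}
For a Riemannian polynomial cone $(U,h)$ of dimension $n\geq 2$ and of any degree, the following are equivalent.
\begin{enumerate}
\item[(1)] $\Hcal$ is an affine sphere centred at the origin.
\item[(2)] The r-map metric $\ov g$ is Einstein.
\item[(3)] $U$ is the positive cone of a Euclidean Jordan algebra $J_1\oplus\dots\oplus J_l$ with simple summands $J_i$, and $h=\mathrm{const}\cdot\Delta_1^{\kappa_1}\cdots\Delta_l^{\kappa_l}$. Here $\Delta_i$ is the determinant of $J_i$, and the exponents $\kappa_i$ are proportional to $\dim J_i/\operatorname{rank}J_i$.
\end{enumerate}
\end{Th}
\begin{proof}
Assume \eqref{eq:MA}. Comparing the orders of the poles with Proposition \ref{prop:face} (3), we find $r_i+2=2n\kappa_i/k$ for every boundary factor. Together with \eqref{eq:degree} this gives
\[
2n\le\sum_id_i(r_i+2)=\frac{2n}{k}\sum_id_i\kappa_i\le2n .
\]
By Theorem \ref{thm:degree} the cone is symmetric, so the $p_i$ are the determinants $\Delta_i$. Since $\sum d_i\kappa_i=k$, the polynomial $h$ has no further factors. Finally, $\kappa_i$ is proportional to $r_i+2=2\dim J_i/\operatorname{rank}J_i$. This is (3). The converse follows from the formula for $\det g_\Delta$ recalled in Section 1.
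\end{proof}

\begin{Ex}
The theorem does not extend to rational functions. Consider the Vinberg cone
\[
U=\{x_1>0,\ p_1:=x_1x_2-x_4^2>0,\ p_2:=x_1x_3-x_5^2>0\}\subset\bR^5,
\]
which is homogeneous but not symmetric. Here $d_i=2$ and $r_i=1$, so the sum in \eqref{eq:degree} is $12>10$. The affine spheres are the level sets of $p_1^3p_2^3/x_1^2$.
\end{Ex}

\section{Volume growth of r-map spaces}

\subsection{Flags of faces}

In this section $(U,h)$ is Lorentzian. We use a fixed Euclidean structure on $\bR^n$ and its subspaces, and we consider the measure $\mu_h:=\det g_h\,dx$ on $U$.

\begin{Def}
Let $\bk=(k_1,\dots,k_m)$ be positive integers with sum $k$, and let $A\ge1$. We denote by $\Fcal_A$ the set of $c\in\ov U^{\,m}$ such that $|c_s|\le A$ for all $s$, the exponent $\bk$ is the lexicographically smallest one occurring in $h_c$, and its coefficient is at least $1/A$. For $\Lambda\in(\bR^{>0})^m$ we put
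\[
E_A(\Lambda):=\{\Lambda_1c_1+\dots+\Lambda_mc_m\mid c\in\Fcal_A\}.
\]
\end{Def}

The set $\Fcal_A$ is compact. By (L1) we have
\begin{equation}\label{eq:hlower}
h\ge\Lambda^{\bk}/A\quad\text{on }E_A(\Lambda),
\end{equation}
so $E_A(\Lambda)$ is a compact subset of $U$.

\begin{Lem}\label{lem:monomial}
For $c\in\Fcal_A$ we have
\[
h_c(\lambda)=\lambda^{\bk}\,\eta_c\Bigl(\frac{\lambda_1}{\lambda_2},\dots,\frac{\lambda_{m-1}}{\lambda_m}\Bigr).
\]
Here $\eta_c$ is a polynomial with non-negative coefficients and $\eta_c(0)\ge1/A$. Its degree and its coefficients are bounded independently of $c$.
\end{Lem}
\begin{proof}
It suffices to show that every exponent $\alpha$ occurring in $h_c$ satisfies $\alpha_1+\dots+\alpha_s\ge k_1+\dots+k_s$ for all $s$. Let $\alpha\ne\bk$, and let $i$ be the first index at which they differ. Then $\alpha_i>k_i$. By (L3) some exponent $\alpha'=\alpha-e_i+e_j$ with $\alpha_j<k_j$ occurs, and necessarily $j>i$. The partial sums of $\alpha'$ are at most those of $\alpha$, and $\alpha'$ is closer to $\bk$. The claim follows by induction on $\sum|\alpha_s-k_s|$.
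\end{proof}

We call a boundary factor \emph{optimal} if it maximizes $(r_i+2)/\kappa_i$. By \eqref{eq:degree} and $\sum d_i\kappa_i\le k$, an optimal factor satisfies
\begin{equation}\label{eq:optimal}
\frac{r+2}{\kappa}\ \ge\ \frac{2n}{k}.
\end{equation}

\begin{Prop}\label{prop:volume}
Let $p$ be an optimal boundary factor, of rank $r$ and multiplicity $\kappa$. There are positive integers $n_1,\dots,n_m$ with sum $n$ and $k_1,\dots,k_m$ with sum $k$, and constants $A,b>0$, with the following properties.
\begin{enumerate}
\item[(1)] $n_1=r+1$, $k_1=\kappa$ and $n_m=1$.
\item[(2)] With $N_s:=n_s+\dots+n_m$ and $K_s:=k_s+\dots+k_m$, we have $(n_s+1)/k_s\ge2N_s/K_s$ for all $s$.
\item[(3)] $\mu_h(E_A(\Lambda))\ge b\prod_s\Lambda_s^{-n_s}$ whenever $0<\Lambda_1\le\dots\le\Lambda_m$.
\end{enumerate}
\end{Prop}
\begin{proof}
We argue by induction on $n$. For $n=1$ we take $m=1$. Then $\mu_h=k\,dx/x^2$, and $E_A(\Lambda)\supset[\Lambda,2\Lambda]$ for large $A$, which gives (3). Now let $n\geq2$.

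\emph{Coordinates along the faces.} Near a general point, choose a small analytic transversal $u\mapsto z(u)$ to the fibres of $\nu$. Here $u$ runs through a closed ball in $\bR^r$, and $u\mapsto\nu(u):=\nu(z(u))$ is an embedding. (If $r=0$, the ball is a point of measure one.) Write $L_u$ and $(F_u,h_u)$ for the data of Proposition \ref{prop:face} at $z(u)$. The forms $\nu,\p_{u_1}\nu,\dots,\p_{u_r}\nu$ are a basis of the annihilator of $L_u$. Choose linear isometries $T_u:\bR^{n-1-r}\to L_u$ depending analytically on $u$, and set
\[
\Psi(t,u,v):=te+T_uv,\qquad t>0,\quad w:=T_uv\in F_u .
\]
A point of $U$ has only one representation $te+w$ with $w\in\p U$, and $w\in F_u$ determines $\nu(u)$. So $\Psi$ is injective. Moreover $\Psi^*\mu_h=|J|\,dt\,du\,dv$, where $J$ is the Jacobian determinant of $Y:=(d\log h)\circ\Psi$.

\emph{The leading term of $J$.} Every $w\in F_u$ is regular. In terms of the functions $\lambda$ and $\tilde h$ defined near $w$, we have for small $t$
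\[
Y=\frac\kappa t\,\nu(u)+(d\log\tilde h)\circ\Psi .
\]
As $t\to0$, the columns $t^2\p_tY$ and $t\,\p_{u_j}Y$ converge to $-\kappa\nu$ and $\kappa\,\p_{u_j}\nu$. These span the annihilator of $L_u$. In the limit, only the restrictions of the remaining columns to $L_u$ therefore contribute to the determinant. They form the matrix $-g_{h_u}(w)$. Hence
\begin{equation}\label{eq:J}
\lim_{t\to0}t^{r+2}|J|=\beta(u)\det g_{h_u}(w),
\end{equation}
where $\beta(u)=\kappa^{r+1}|\nu\wedge\p_{u_1}\nu\wedge\dots\wedge\p_{u_r}\nu|$ is bounded below by a positive constant.

The convergence need not be uniform in $w$, so we use polynomiality in $t$. For fixed $(u,v)$ the function $\Pi(t):=h(te+w)^{2n}J$ is a polynomial of degree at most $2nk$. By \eqref{eq:leading} and \eqref{eq:J}, its coefficient of $t^{2n\kappa-r-2}$ has absolute value $\beta(u)\,h_u(w)^{2n}\det g_{h_u}(w)$. All norms on the polynomials of degree at most $2nk$ are equivalent. Rescaling $t$, we obtain for every $\Lambda_1>0$
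\begin{equation}\label{eq:Pi}
\int_{\Lambda_1}^{2\Lambda_1}|\Pi|\,dt\ \ge\ b_1\,\bigl(\Lambda_1^\kappa h_u(w)\bigr)^{2n}\,\Lambda_1^{-r-1}\det g_{h_u}(w),
\end{equation}
with $b_1>0$ independent of $u$, $w$ and $\Lambda_1$.

\emph{The induction step.} Apply the induction hypothesis to each $(F_u,h_u)$, with any optimal factor. We may take the constants $A$ and $1/b$ to be integers, so only countably many sets of data occur. Hence there is a set $S$ of parameters $u$, of positive outer measure, for which the same data $(n_s,k_s)_{2\le s\le m}$, $A'$, $b'$ work. Put $n_1=r+1$ and $k_1=\kappa$. Then the sums are $n$ and $k$, property (1) holds, and (2) follows from \eqref{eq:optimal}.

Let $\Lambda_1\le\dots\le\Lambda_m$ and $u\in S$. Let $w=\sum_{s\ge2}\Lambda_sc_s$ belong to the set $E_{A'}(\Lambda_2,\dots,\Lambda_m)$ of the cone $(F_u,h_u)$. By \eqref{eq:leading}, for $1\le\theta\le2$ the tuple $(\theta e,c_2,\dots,c_m)$ lies in the set $\Fcal_A$ of $(U,h)$, where $A=\max(A',2|e|)$. Thus $te+w\in E_A(\Lambda)$ for $\Lambda_1\le t\le2\Lambda_1$. For these $t$, Lemma \ref{lem:monomial} and the estimate \eqref{eq:hlower} for $h_u$ give
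\[
h(te+w)\le C\Lambda^{\bk}\le CA'\,\Lambda_1^\kappa h_u(w),
\]
with a constant $C$ independent of $u$, $w$ and $\Lambda$. Combined with \eqref{eq:Pi}, this yields
\[
\int_{\Lambda_1}^{2\Lambda_1}|J|\,dt\ \ge\ b_2\,\Lambda_1^{-n_1}\det g_{h_u}(w),\qquad b_2:=b_1(CA')^{-2n}.
\]
Integrating over $w$, we see that the measurable function
\[
u\longmapsto\iint_{\Psi(t,u,v)\in E_A(\Lambda)}|J|\,dt\,dv
\]
is at least $b_2b'\prod_{s\geq 1}\Lambda_s^{-n_s}$ on $S$. Integration over $u$ proves (3).
\end{proof}

\subsection{The entropy inequality}

\begin{Prop}\label{prop:test}
Suppose in addition that $(U,h)$ is Riemannian, and let $n_s,k_s$ be as in Proposition \ref{prop:volume}. Then for all real numbers $\xi_1\ge\dots\ge\xi_m$,
\[
\frac14\ent(\ov M)^2\ \ge\ \Phi(\xi):=2\sum_sn_s\xi_s-\sum_sk_s\xi_s^2 .
\]
\end{Prop}
\begin{proof}
By continuity we may assume that $\xi_1>\dots>\xi_m$ and $\xi\ne0$. Put $\|\xi\|^2:=\sum k_s\xi_s^2$ and $\Lambda_s(\tau):=e^{-2\xi_s\tau}$. For $c\in\Fcal_A$ consider the curve $\gamma(\tau)=\sum\Lambda_s(\tau)c_s$, $\tau\geq 0$. It starts in the compact set $E_A(1,\dots,1)\subset U$.

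The pullback of $g_h$ under the linear map $\lambda\mapsto\sum\lambda_sc_s$ is $-\p^2\log h_c$. The ratios $\Lambda_s/\Lambda_{s+1}$ are at most $e^{-\delta\tau}$ for some $\delta>0$. Lemma \ref{lem:monomial} therefore gives
\[
\tfrac14\,g_h(\gamma',\gamma')=\|\xi\|^2+O(e^{-\delta\tau}),
\]
uniformly in $c$. So the curves $y+i\gamma(\tau)$, $0\le\tau\le T$, have length at most $\|\xi\|T+O(1)$. It follows that the set $[0,1]^n+iE_A(\Lambda(T))$ is contained in the ball of radius $\|\xi\|T+C$ about $ie$, with $C$ independent of $T$. By \eqref{eq:rmap} and Proposition \ref{prop:volume}, its volume is
\[
4^{-n}\mu_h\bigl(E_A(\Lambda(T))\bigr)\ \ge\ 4^{-n}\,b\,\exp\Bigl(2T\sum_sn_s\xi_s\Bigr).
\]
Hence $2\sum n_s\xi_s\le\ent(\ov M)\,\|\xi\|\le\frac14\ent(\ov M)^2+\|\xi\|^2$.
\end{proof}

\begin{Th}\label{thm:entropy}
Let $(U,h)$ be a polynomial cone of dimension $n$ and degree $k$, with $n\ge k\ge2$, which is Riemannian and Lorentzian. For instance, $h$ may be any hyperbolic polynomial with sharp hyperbolicity cone $U$. Then
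\[
\frac14\ent(\ov M)^2\ \ge\ \sigma(n,k)=\frac{n^2}{k}+\frac{k+1}{3k(k-1)}(n-k)^2 .
\]
Equality holds if and only if $(U,h)$ is linearly equivalent to the positive orthant with $h=x_1\cdots x_n$, or to the positive cone of a simple Euclidean Jordan algebra with its determinant.
\end{Th}
\begin{proof}
Choose an optimal boundary factor and apply Proposition \ref{prop:volume}. Since $n\ge2$, we have $m\ge2$. With $a=2(n-k)/(k(k-1))\ge0$, define
\[
\rho_j:=1+a(j-1),\qquad W(j):=\rho_1+\dots+\rho_j=j+\frac a2\,j(j-1),
\]
and put $D_s:=W(K_s)-N_s$, where $N_{m+1}=K_{m+1}=0$. Then $D_1=D_{m+1}=0$.

\emph{The dimensions of the faces.} We claim that
\begin{equation}\label{eq:D}
D_{s+1}\ge W(k_s)-1\quad(s<m),\qquad D_m=W(k_m)-1 .
\end{equation}
The second statement just says $n_m=1$. For the first, property (2) of Proposition \ref{prop:volume} reads
\begin{equation}\label{eq:step}
N_{s+1}\le1+N_s\Bigl(1-\frac{2k_s}{K_s}\Bigr).
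\end{equation}
Since $N_{s+1}\ge1$ for $s<m$, the bracket is non-negative. Expanding both sides shows that
\[
W(K-j)-W(K)\Bigl(1-\frac{2j}{K}\Bigr)=W(j).
\]
Thus \eqref{eq:step} is equivalent to $D_{s+1}\ge W(k_s)-1+D_s(1-2k_s/K_s)$. As $W(k_s)\ge1$, induction on $s$ gives $D_s\ge0$ and \eqref{eq:D}. We also see that
\begin{equation}\label{eq:D2}
D_2=0\quad\text{only if}\quad\kappa=1\ \text{ and }\ r+2=2n/k .
\end{equation}

\emph{The inequality.} Let $\xi_s$ be the mean of the $k_s$ numbers $\rho_j$ with $K_{s+1}<j\le K_s$. Then
\begin{gather*}
\xi_s-\xi_{s+1}=\frac a2(k_s+k_{s+1})\geq 0,\qquad n_s=k_s\xi_s-D_s+D_{s+1},\\
\sum_sk_s\xi_s^2=\sigma(n,k)-\frac{a^2}{12}\sum_sk_s(k_s^2-1).
\end{gather*}
Summation by parts gives
\[
\Phi(\xi)=\sum_sk_s\xi_s^2+a\sum_{s<m}(k_s+k_{s+1})D_{s+1}.
\]
By \eqref{eq:D}, the last term is at least
\[
a\sum_{s<m}k_sD_{s+1}+a\,k_mD_m\ \ge\ \frac{a^2}{2}\sum_{s=1}^mk_s^2(k_s-1)\ \ge\ \frac{a^2}{12}\sum_{s=1}^mk_s(k_s^2-1).
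\]
Hence $\Phi(\xi)\ge\sigma(n,k)$, and Proposition \ref{prop:test} proves the inequality.

\emph{The case of equality.} At the point $\xi$ we have $\p\Phi/\p\xi_1=2(n_1-k_1\xi_1)=2D_2$. Increasing $\xi_1$ preserves the ordering required in Proposition \ref{prop:test}. So equality forces $D_2=0$. By \eqref{eq:D2}, every optimal factor has $\kappa=1$ and $r+2=2n/k$. Consequently
\[
2n\le\sum_id_i(r_i+2)\le\frac{2n}k\sum_id_i\kappa_i\le2n .
\]
Thus all boundary factors are optimal, $h$ is a constant multiple of their product, and $U$ is symmetric by Theorem \ref{thm:degree}. Its irreducible factors have ranks $d_i$ and dimensions $d_i(r_i+2)/2=\omega d_i$, where $\omega:=n/k$.

If $\omega=1$, all factors are half-lines and $h=x_1\cdots x_n$ in suitable coordinates. If $\omega>1$, then all $d_i\ge2$. With $\psi(d):=d(d+1)/(d-1)$, formula \eqref{eq:sigma} gives
\[
\frac14\ent(\ov M)^2-\sigma(n,k)=\frac{(\omega-1)^2}{3}\Bigl(\sum_i\psi(d_i)-\psi\Bigl(\sum_id_i\Bigr)\Bigr).
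\]
Since $\psi(d)/d$ is strictly decreasing, this vanishes only if there is a single factor. Conversely, \eqref{eq:sigma} shows that equality holds in both of the stated cases.
\end{proof}

\section{Application to the supergravity r-map and c-map}

Let $\Hcal\subset\{h=1\}\subset\bR^n$ be a complete projective special real manifold and $U=\bR^{>0}\cdot\Hcal$. For $c\le0$ put $U_c=\{x\in U\mid h(x)+c>0\}$. Replacing $g_h$ by $g_c:=-\p^2\log(h+c)$ in \eqref{eq:rmap} defines the complete projective special K\"ahler domain $(\ov M_c=\bR^n+iU_c,\ \ov g_c)$ of \cite{CDM}.

Its image under the supergravity c-map is the manifold $\ov N_c=\ov M_c\times\bR\times\bR^{2n+3}$ with the complete quaternionic K\"ahler metric
\begin{equation}\label{eq:cmap}
\ov g_c+d\tau^2+\frac14e^{4\tau}\Bigl(d\phi+\sum_{I=0}^n(\zeta^Id\tilde\zeta_I-\tilde\zeta_Id\zeta^I)\Bigr)^2+\frac12e^{2\tau}H ,
\end{equation}
see \cite{FS,CHM}. Here $H$ is a positive definite quadratic form of determinant one in $(d\zeta,d\tilde\zeta)$, whose coefficients are functions on $\ov M_c$.

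\begin{Lem}\label{lem:deformed}
\begin{enumerate}
\item[(1)] If $c<0$, then $\ent(\ov M_c)\ge2n$.
\item[(2)] For all $c\le0$ we have $\ent(\ov N_c)^2\ge\ent(\ov M_c)^2+4(n+2)^2$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) With $s=h+c$ we have $g_c=ds^2/s^2-\p^2h/s$, and $-\p^2h$ is positive definite on $\ker ds$. Consider the rays through a small closed ball in $\Hcal$. On these rays $\det g_c$ is comparable to $s^{-n-1}$ as $s\to0$. The radial $\ov g_c$-length from $s=1$ to $s=\varepsilon$ is $\frac12\log(1/\varepsilon)+O(1)$. A ball of such a radius therefore contains all points $y+ix$ with $y\in[0,1]^n$ and with $x$ on these rays satisfying $\varepsilon\le s\le1$. Its volume is at least $\mathrm{const}\cdot\varepsilon^{-n}$.

(2) Up to a constant, the volume form of \eqref{eq:cmap} is $e^{2(n+2)\tau}\vol_{\ov g_c}\,d\tau\,d\phi\,d\zeta\,d\tilde\zeta$. The slices with fixed $(\phi,\zeta,\tilde\zeta)$ carry the product metric $\ov g_c+d\tau^2$. For $0<\theta<\pi/2$, the ball of radius $R+O(1)$ about $(o,0,0)$ thus contains
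\[
B(o,R\cos\theta)\times[R\sin\theta,R\sin\theta+1]\times[0,1]^{2n+3}.
\]
Hence $\ent(\ov N_c)\ge\ent(\ov M_c)\cos\theta+2(n+2)\sin\theta$. Now take the supremum over $\theta$.
\end{proof}

\begin{Th}\label{thm:sugra}
Let $\Hcal$ be a complete projective special real manifold of dimension $n-1\ge2$, and let $c\le0$. Then
\[
\ent(\ov M_c)^2\ge\frac49\,(5n^2-12n+18),\qquad \ent(\ov N_c)^2\ge\frac89\,(7n^2+12n+27).
\]
Equality in either estimate holds if and only if $c=0$ and $h$ is equivalent to $x_1x_2x_3$ or to the determinant of Hermitian $3\times3$ matrices over $\bR$, $\bC$, $\mathbb H$ or $\mathbb O$, on its positive cone.
\end{Th}
\begin{proof}
The right-hand sides are $4\sigma(n,3)$ and $4\sigma(n,3)+4(n+2)^2$. For $c=0$, the first estimate and its equality cases follow from Theorem \ref{thm:entropy}, Remarks \ref{rem:closed} and \ref{rem:cubic}, and the classification of simple Euclidean Jordan algebras of rank three. For $c<0$ the estimate is strict by Lemma \ref{lem:deformed} (1), since $n^2>\sigma(n,3)$.

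Lemma \ref{lem:deformed} (2) gives the second estimate and shows that equality there implies equality in the first. In the five listed cases $\ov N_0$ is the symmetric space of $SO_0(4,4)$, $F_{4(4)}$, $E_{6(2)}$, $E_{7(-5)}$ or $E_{8(-24)}$, respectively \cite{dWVP}. Its Iwasawa group is the semidirect product of that of $\ov M_0$ with the group $\bR\ltimes\mathrm{Heis}_{2n+3}$ acting on the fibres of \eqref{eq:cmap}. The first factor acts on the Heisenberg group by symplectic, hence unimodular, automorphisms. So the sum of the positive roots of $\ov N_0$ is the orthogonal sum of that of $\ov M_0$ and a vector of length $2(n+2)$. This gives equality in the second estimate.
\end{proof}

\begin{Ex}
The two cubics considered as examples in \cite{CDM} are $xyz$ and $x(xy-z^2)$. The first is extremal, with $\ent(\ov M_0)^2=12$. For the second, the only boundary factor is the quadric, which has rank one. Proposition \ref{prop:volume} gives $(n_1,k_1)=(2,1)$ and $(n_2,k_2)=(1,2)$. Taking $\xi=(2,\frac12)$ in Proposition \ref{prop:test}, we obtain $\ent(\ov M_0)^2\ge18$. For both cubics $\ent(\ov M_c)^2\ge36$ as soon as $c<0$.
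\end{Ex}

\end{document}
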